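\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\title[A short proof of the contraction of viscous shocks]{A short proof of the contraction property for small shocks of the barotropic Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and Vasseur proved that, up to a shift, a weighted relative entropy with respect to a small viscous shock of the barotropic Navier-Stokes system does not increase in time, however large the perturbation is. We give a short and self-contained proof of their theorem, in its whole range of parameters and with a better bound on the shift. The weight is the reciprocal of an affine function of the pressure of the shock. The entropy identity then has a single bad term, which is controlled by one pointwise bound and two elementary variance inequalities.
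\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the motion of a viscous barotropic gas in one space dimension. In mass coordinates, the specific volume $v>0$ and the velocity $u$ obey
\begin{equation}\label{main}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=\Big(\dfrac{\mu(v)}{v}u_x\Big)_x,
\end{cases}
\qquad p(v)=v^{-\gamma},\quad \mu(v)=\gamma v^{-\gamma},\quad \gamma>1.
\end{equation}
Suppose that two states $(v_\pm,u_\pm)$ and a speed $\sigma$ satisfy the Rankine-Hugoniot and Lax conditions
\begin{equation}\label{RH}
-\sigma(v_+-v_-)=u_+-u_-,\qquad \sigma(u_+-u_-)=p(v_+)-p(v_-),\qquad u_->u_+ .
\end{equation}
Then \eqref{main} has a traveling wave $(\tilde v,\tilde u)(x-\sigma t)$ with limits $(v_\pm,u_\pm)$ at $\pm\infty$, called a viscous shock. It is unique up to translation, and we fix one translate. It is a 1-shock if $v_->v_+$, in which case $\sigma<0$, and a 2-shock otherwise.

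The stability of such waves under small perturbations has been studied since the work of Matsumura and Nishihara \cite{MN}. Large perturbations can be treated by the relative entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}, if the shock is shifted and, for systems, the entropy is weighted. This was done for inviscid shocks in \cite{Le,LV,KV16}, and for the viscous Burgers equation in \cite{KV17}. For small shocks of \eqref{main}, the contraction property is the main theorem of Kang and Vasseur \cite{KV}. Their method was later extended to other fluxes, to other viscosities and to capillary fluids \cite{Ka,KV21,EKK}.

The proof in \cite{KV} is long. It truncates the solution, estimates the truncation errors by means of the tails of the profile, and expands the remaining terms to third order. This leads to a nonlinear Poincar\'e inequality, which is reduced to a polynomial inequality and finally checked by a study of one explicit function. The streamlined accounts of the method in \cite{HKL,KMV} concern perturbations that are small in $H^1$, for which these steps are not needed.

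Recently, Mei and Yuan \cite{MY} treated shocks of \eqref{main} of any strength under large perturbations (see also Wu and Yuan \cite{WY} for constant viscosity and small energy). Their nonincreasing quantity is a penalized relative entropy, minimized over all monotone deformations of the profile. For translates of the profile, they deduce that the relative entropy is at most a constant times its initial value. These statements do not contain the contraction theorem of \cite{KV}.

The purpose of this article is to give a short proof of that theorem. No result of the papers above is used.

\subsection{Main result}
Let $Q(v)=v^{1-\gamma}/(\gamma-1)$, so that $Q'=-p$, and let $Q(v|w)=Q(v)-Q(w)-Q'(w)(v-w)$. Perturbations are measured by
\[
E\big((v_1,u_1)|(v_2,u_2)\big)=\frac12\big(u_1+p(v_1)_x-u_2-p(v_2)_x\big)^2+Q(v_1|v_2).
\]
The class of solutions is specified in Section \ref{sec-trans}. It contains the class used in \cite{KV}.

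\begin{theorem}[{Kang and Vasseur \cite[Theorem 1.1]{KV}}]\label{thm-general}
Let $\gamma>1$ and $(v_-,u_-)\in\bbr^+\times\bbr$. There are $\eps_0,\delta_0>0$ with the following property.

Let $0<\eps<\eps_0$ and $\delta_0^{-1}\eps<\lambda<\delta_0$. Let $(v_+,u_+)$ satisfy \eqref{RH} and $|p(v_+)-p(v_-)|=\eps$, and let $\tilde U=(\tilde v,\tilde u)$ be the corresponding viscous shock. Then there is a smooth monotone function $a:\bbr\to\bbr^+$, whose two limits at infinity are $1$ and $1-\lambda$, such that for every solution $U=(v,u)$ of \eqref{main} with $E_0:=\int_\bbr E(U_0|\tilde U)\,dx<\infty$, one can find $X\in C^1([0,\infty))$ with $X(0)=0$ and
\begin{equation}\label{cont}
\frac{d}{dt}\int_\bbr a(x)E\big(U(t,x+X(t))|\tilde U(x)\big)\,dx\le0 .
\end{equation}
Moreover, for some function $f\ge0$,
\begin{equation}\label{shift-KV}
|\dot X(t)|\le\frac{1+f(t)}{\eps^2},\qquad \|f\|_{L^1(0,\infty)}\le\frac{2\lambda}{\delta_0\eps}E_0 .
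\end{equation}
\end{theorem}

The integral in \eqref{cont} is locally absolutely continuous in $t$, and \eqref{cont} holds for almost every $t$.

\subsection{Transformation of the system}\label{sec-trans}
As in \cite{KV}, we use the effective velocity $h=u+p(v)_x$ of Shelukhin \cite{Sh} and Bresch and Desjardins \cite{BD}. Since $\mu(v)u_x/v=-p(v)_t$, the system \eqref{main} becomes
\begin{equation}\label{NS}
v_t=h_x-p(v)_{xx},\qquad h_t=-p(v)_x .
\end{equation}
From now on $U=(v,h)$ and $\tilde U=(\tilde v,\tilde h)$, where $\tilde h=\tilde u+p(\tilde v)_x$. The functional $E$ becomes the relative entropy
\[
\eta(U|\tilde U)=\frac12(h-\tilde h)^2+Q(v|\tilde v).
\]
By a solution we mean a distributional solution of \eqref{NS} such that, for every $T>0$,
\begin{equation}\label{class}
U\in C([0,T];L^2_{loc}),\qquad v,\ v^{-1}\in L^\infty((0,T)\times\bbr),\qquad p(v)_x\in L^2((0,T)\times\bbr).
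\end{equation}
The size of these norms plays no role in the estimates. We prove the following more precise statement, in which $p_\pm=p(v_\pm)$.

\begin{theorem}\label{thm-main}
Let $\gamma>1$ and $p_0>0$. There is $\delta_0\in(0,1/2]$ with the following property.

Let $0<\delta_0^{-1}\eps<\lambda<\delta_0$, and let $\tilde U$ be a viscous 1-shock with $p_+-p_-=\eps$ and $p_-\le p_0\le p_+$. Set
\begin{equation}\label{weight}
a=\frac{p_--P}{p(\tilde v)-P},\qquad P=p_+-\frac{\eps}{\lambda}.
\end{equation}
Then $a$ is smooth and decreases from $1$ to $1-\lambda$. For every solution $U$ of \eqref{NS} with $E_0:=\int_\bbr\eta(U_0|\tilde U)\,dx<\infty$, there are $X\in C^1([0,\infty))$ with $X(0)=0$, and $f\ge0$, such that
\begin{gather}
\frac{d}{dt}\int_\bbr a(x)\,\eta\big(U(t,x+X(t))|\tilde U(x)\big)\,dx\le0,\label{cont2}\\
|\dot X(t)-\sigma|\le2|\sigma|+\frac{f(t)}{\eps^2},\qquad \|f\|_{L^1(0,\infty)}\le4\sigma^2\lambda E_0 .\label{shift}
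\end{gather}
\end{theorem}

Theorem \ref{thm-general} follows by taking $p_0=p(v_-)$ and $\eps_0=\delta_0^2$. Indeed, the symmetry $(x,u,h)\mapsto(-x,-u,-h)$ turns a 2-shock into a 1-shock and exchanges the two end pressures, and Theorem \ref{thm-main} allows $p_0$ to be either of them. Moreover $\sigma$ stays bounded as $\eps\to0$. After reducing $\delta_0$, we thus have $3|\sigma|\le\eps^{-2}$ and $4\sigma^2\le2/(\delta_0\eps)$, so that \eqref{shift} implies \eqref{shift-KV}. The same bounds hold for $X(t)-\sigma t$, which gives the formulation in the moving frame \cite[Theorem 1.2]{KV}.

\medskip
\noindent{\bf Notation.} We write $s=-\sigma>0$ and $\rho=\eps/\lambda$, so that $\eps<\rho<\delta_0$. The letter $C$ stands for positive constants depending only on $\gamma$ and $p_0$. We assume $\delta_0\le\frac12\min(1,p_0)$, and will reduce $\delta_0$ twice. Then $p_0/2\le P\le p_0$, and $C^{-1}\le s\le C$ because $s^2=\eps/(v_--v_+)$. Finally, $U^X(t,x)=U(t,x+X(t))$.

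\subsection{Ideas of the proof}
We keep the general strategy of \cite{KV}. The derivative of the weighted entropy consists of a term proportional to $(\dot X-\sigma)Y$, a bad term $\cB$ and a good term $-\cG$. When $|Y|$ is large, the shift absorbs $\cB$. Otherwise one needs a functional inequality, written in the normalized pressure $y\in(0,1)$ of the shock. Three observations shorten the argument.

\medskip
\noindent{\it Step 1: an exact identity.} The weight of \cite{KV} is affine in $p(\tilde v)$. With the weight \eqref{weight}, the functionals have simple closed forms in terms of the ratio
\[
V=\frac{p(v)-P}{p(\tilde v)-P}
\]
and of a similar ratio for $h$ (Lemma \ref{lem-rel}). The reciprocal of the pressure, which is the case $P=0$, is the weight of Mei and Yuan \cite{MY}, who pointed out the cancellation of linear terms that it produces. Here $P$ is placed close to the shock. This gives $a$ the prescribed variation $\lambda$, and it makes the bad term nearly cubic in $V$.

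\medskip
\noindent{\it Step 2: the cubic term is a covariance.} Write $\av{\cdot}$ for the mean over $(0,1)$, and $D=\av{y(1-y)V_y^2}$. With $W=V-1$, the limiting case of the nonlinear Poincar\'e inequality \cite[Proposition 3.3]{KV} states that $\av{W^2+\frac23W^3}\le D$ whenever $\av{V^2}=1$. Under this constraint $\av V\le1$, and so
\[
\Big\langle W^2+\frac23W^3\Big\rangle=\frac23\big(\av{V^3}-1\big)\le\frac23\big\langle(V-\av V)(V^2-1)\big\rangle\le\frac23\sqrt{\frac D2}\cdot2\sqrt D=\frac{2\sqrt2}{3}D .
\]
The last inequality uses only Cauchy-Schwarz and the variance bounds of Lemma \ref{lem-var}. The one numerical fact needed in this paper is $2\sqrt2<3$.

\medskip
\noindent{\it Step 3: large values need no separate analysis.} For all values of $V$, the integrand of $\cB$ is at most a multiple of $(Z-1)(V^2-1)$, where $Z$ is $|V|$ capped at a level of order $1/\rho$ (Lemma \ref{lem-point}). A bound on $Y$ controls $Z$ in $L^2$, and this is enough to repeat Step 2 with $Z$ in the first factor. The solution itself is never replaced by a truncated one, so there are no truncation errors to estimate.

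\medskip
Section \ref{sec-pre} contains the identity and the elementary inequalities. In Section \ref{sec-proof} we construct the shift, reduce Theorem \ref{thm-main} to one proposition, and prove that proposition.

\section{Preliminaries}\label{sec-pre}

\subsection{Small shock waves and the weight function}
Define
\[
z=p(\tilde v)-P,\qquad y=\frac{p(\tilde v)-p_-}{\eps},\qquad g(r)=\frac{s^2}{\gamma}(P+r)^{-1-1/\gamma}\quad(r>-P).
\]
The limits of $z$ at $-\infty$ and $+\infty$ are $z_-:=(1-\lambda)\rho=\rho-\eps$ and $\rho$, and $a=z_-/z$. The function $g$ is positive, decreasing and convex. It is chosen so that $s^2\,dv=-g(r)\,dr$ when $p(v)=P+r$.

\begin{lemma}\label{lem-shock}
We have $\int_{z_-}^{\rho}g(r)\,dr=\eps$, the function $z+s\tilde h$ is constant, and
\begin{equation}\label{profile}
sz''=(g(z)-1)z',\qquad sz'\ge\frac12|g'(\rho)|\,\eps^2y(1-y)>0 .
\end{equation}
Moreover $z',z''\in L^1(\bbr)\cap L^\infty(\bbr)$.
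\end{lemma}

\begin{proof}
The integral of $g$ equals $s^2(v_--v_+)=\eps$. Inserting $\tilde U(x+st)$ in \eqref{NS} gives $s\tilde h'=-z'$ and $s\tilde v'=\tilde h'-z''$. Since $s^2\tilde v'=-g(z)z'$, the equation for $z''$ follows. Hence $sz'-F(z)$ is constant, where $F(r)=\int_{z_-}^r(g-1)$. The constant is zero, because $z\to z_-$ at $-\infty$. As a nonconstant solution of $sz'=F(z)$, the function $z$ is strictly monotone, so $z_-<z<\rho$.

The function $F(r)-\frac12|g'(\rho)|(r-z_-)(\rho-r)$ is concave on $[z_-,\rho]$ and vanishes at both ends. It is therefore nonnegative, which is the lower bound on $sz'$. The last assertion follows from the two equations for $z$ and from $\int_\bbr z'=\eps$.
\end{proof}

In particular $a$ is smooth and decreases from $1$ to $1-\lambda$. We regard functions of $x\in\bbr$ also as functions of $y\in(0,1)$, and write
\[
\av\phi=\int_0^1\phi\,dy=\frac1\eps\int_\bbr\phi\,z'\,dx,\qquad \|\phi\|=\av{\phi^2}^{1/2},\qquad D(\phi)=\int_0^1y(1-y)\phi_y^2\,dy .
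\]
By the lemma, and since $z$ varies by $\eps$, we have for small $\delta_0$
\begin{equation}\label{g-mean}
\av{g(z)}=1,\qquad |g(z)-1|\le C\eps\le1 .
\end{equation}
The bad term and the diffusion will come with the coefficients
\[
\beta=\frac13\rho\,|g'(0)|,\qquad \kappa=\frac12(1-\lambda)\rho\,|g'(\rho)| ,
\]
which satisfy
\begin{equation}\label{ratio}
C^{-1}\rho\le\beta,\kappa\le C\rho,\qquad \frac\beta\kappa=\frac23\cdot\frac{(1+\rho/P)^{2+1/\gamma}}{1-\lambda}\le\frac23+C\delta_0 .
\end{equation}

\subsection{Relative entropy method}
Let $\cH$ be the set of pairs $U=(v,h)$ with $v>0$, $v,v^{-1}\in L^\infty(\bbr)$, $v-\tilde v\in H^1(\bbr)$ and $h-\tilde h\in L^2(\bbr)$. For $U\in\cH$ we set
\[
V=\frac{p(v)-P}{z},\qquad K=1-\frac{s(h-\tilde h)}{z},
\]
\[
M=\int_1^Vr\,g(zr)\,dr,\qquad N=g(z)\frac{V^2-1}{2}-M=\int_1^Vr\big(g(z)-g(zr)\big)\,dr .
\]
The shock itself corresponds to $V=K=1$. The three functionals are
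\begin{equation}\label{YBG}
\begin{gathered}
Y(U)=\Big\langle\frac{K^2-1}{2}+M\Big\rangle,\qquad \cB(U)=\av N,\\
\cG(U)=\frac12\|V-K\|^2+\frac s\eps\int_\bbr zV_x^2\,dx .
\end{gathered}
\end{equation}
The last term equals $\eps^{-2}\av{szz'V_y^2}$, so \eqref{profile} gives
\begin{equation}\label{good}
\cG(U)\ge\frac12\|V-K\|^2+\kappa D(V).
\end{equation}

\begin{remark}\label{rem-sol}
A solution with $E_0<\infty$ satisfies, for every $T>0$,
\begin{equation}\label{reg}
h-\tilde h\in H^1(0,T;L^2),\qquad v-\tilde v\in H^1(0,T;H^{-1})\cap L^2(0,T;H^1).
\end{equation}
Indeed, $U_0-\tilde U\in L^2$ because $v_0$ is bounded. The equation $h_t=-p(v)_x$ gives the first assertion. Then $v_t=(h-\tilde h-p(v)_x)_x+\tilde h'$ belongs to $L^2(0,T;H^{-1})$, and we conclude with \eqref{class} and the inequality $\|\phi\|_{H^1}\le C(\|\phi\|_{H^{-1}}+\|\phi_x\|_{L^2})$. Consequently $U-\tilde U\in C([0,T];L^2)$, and for almost every $t$ all translates of $U(t)$ belong to $\cH$.
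\end{remark}

\begin{lemma}\label{lem-rel}
Let $U$ be a solution with $E_0<\infty$, and let $X\in C^1([0,\infty))$. Then $t\mapsto\int_\bbr a\,\eta(U^X|\tilde U)\,dx$ is locally absolutely continuous, and
\begin{equation}\label{identity}
\frac{d}{dt}\int_\bbr a\,\eta(U^X|\tilde U)\,dx=\frac{\eps z_-}{s}\bigg[\frac{\dot X-\sigma}{s}\,Y(U^X)+\cB(U^X)-\cG(U^X)\bigg].
\end{equation}
\end{lemma}

\begin{proof}
We shift the profile instead of the solution. Thus, in this proof, $z$ and $\tilde U$ are evaluated at $x-X(t)$, and the integral is $z_-\int_\bbr e\,dx$ with $e=\eta(U|\tilde U)/z$. Explicitly,
\[
s^2e=\frac{(zK-z)^2}{2z}+\int_z^{zV}\Big(\frac rz-1\Big)g(r)\,dr .
\]
By Lemma \ref{lem-shock}, the products $zV=p(v)-P$ and $zK=(z+s\tilde h)-sh$ depend only on $(v,h)$. Hence $e$ is a function of $(v,h,z)$, and
\[
\partial_ve=1-V,\qquad s\,\partial_he=1-K,\qquad s^2\partial_ze=-\frac{K^2-1}{2}-M .
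\]
The system \eqref{NS} reads $sv_t=-(zK)_x-s(zV)_{xx}$ and $h_t=-(zV)_x$, while $z_t=-\dot Xz'$. Therefore
\begin{equation}\label{chain}
s\frac{d}{dt}\int_\bbr e\,dx=\frac{\eps\dot X}{s}Y+\int_\bbr\Big[(V-1)(zK)_x+(K-1)(zV)_x+s(V-1)(zV)_{xx}\Big]dx .
\end{equation}
The products with $V-1$ are $H^1$--$H^{-1}$ pairings. In view of \eqref{reg}, this chain rule, the absolute continuity, and the integrations by parts below are justified by mollifying $U$ in $x$.

The first two terms in the bracket add up to $\big(z(V-1)(K-1)\big)_x+z'(VK-1)$, so their integral is $\eps\av{VK-1}$. For the third, \eqref{profile} gives
\begin{align*}
s\int_\bbr(V-1)(zV)_{xx}\,dx&=-s\int_\bbr zV_x^2\,dx-\frac s2\int_\bbr z'(V^2-1)_x\,dx\\
&=-s\int_\bbr zV_x^2\,dx+\eps\Big\langle(g(z)-1)\frac{V^2-1}{2}\Big\rangle .
\end{align*}
Finally, by the definition of $N$,
\[
VK-1+(g(z)-1)\frac{V^2-1}{2}=\Big(\frac{K^2-1}{2}+M\Big)+N-\frac{(V-K)^2}{2}.
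\]
So the right-hand side of \eqref{chain} is $\eps\big[(\dot X/s+1)Y+\cB-\cG\big]$, which proves \eqref{identity}.
\end{proof}

\subsection{Global estimates on the nonlinear terms}
The next bounds hold for every $v>0$.

\begin{lemma}\label{lem-point}
Let $Z=\min(|V|,1+1/\beta)$. Then
\begin{equation}\label{point}
N\le\beta(Z-1)(V^2-1),\qquad M\ge C^{-1}Z^2-C .
\end{equation}
\end{lemma}

\begin{proof}
If $V<0$, replacing $V$ by $|V|$ lowers $M$, and raises $N$, by the amount
\[
\int_0^{|V|}r\big(g(-zr)-g(zr)\big)\,dr\ge0 .
\]
We may therefore assume $V\ge0$. For $r\ge0$ we have $|g(z)-g(zr)|\le z|g'(0)||r-1|\le3\beta|r-1|$. Hence
\[
N\le3\beta\int_1^Vr(r-1)\,dr=\beta(V-1)^2\Big(V+\frac12\Big)\le\beta(V-1)(V^2-1).
\]
This is the first inequality when $Z=V$. Otherwise $V>Z=1+1/\beta$. Then $M\ge0$, and $g(z)\le2$ gives $N\le V^2-1=\beta(Z-1)(V^2-1)$.

For the second inequality, we use that $g$ is decreasing:
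\[
M\ge\int_0^Zr\,g(zr)\,dr-\int_0^1r\,g(zr)\,dr\ge\frac12g(zZ)Z^2-\frac12g(0).
\]
Since $zZ\le\rho+\rho/\beta\le C$, we have $g(zZ)\ge C^{-1}$.
\end{proof}

\subsection{Two functional inequalities}
Both inequalities below are classical. The first is the weighted Poincar\'e inequality used in \cite{KV}; see \cite{Sa} for general inequalities of this kind. The second comes from applying an $L^1$ Sobolev inequality to $\phi^2$, as in the usual proof of Ladyzhenskaya's inequality.

\begin{lemma}\label{lem-var}
Let $\phi$ be bounded and locally absolutely continuous on $(0,1)$, with $D(\phi)<\infty$. Then
\begin{align}
\|\phi-\av\phi\|&\le\sqrt{D(\phi)/2},\label{var1}\\
\|\phi^2-\av{\phi^2}\|&\le2\|\phi\|\sqrt{D(\phi)}.\label{var2}
\end{align}
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality and Fubini's theorem,
\begin{align*}
\|\phi-\av\phi\|^2&=\iint_{y_1<y_2}\Big(\int_{y_1}^{y_2}\phi'(r)\,dr\Big)^2dy_1\,dy_2\\
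&\le\int_0^1\phi'(r)^2\int_0^r\!\!\int_r^1(y_2-y_1)\,dy_2\,dy_1\,dr=\frac12D(\phi).
\end{align*}
Next, we have
\[
\phi(y)^2-\av{\phi^2}=\int_0^12\phi(r)\phi'(r)\big(\mathbf 1_{\{y>r\}}-(1-r)\big)\,dr .
\]
As a function of $y$, the last factor has norm $\sqrt{r(1-r)}$. Minkowski's inequality gives
\[
\|\phi^2-\av{\phi^2}\|\le2\int_0^1|\phi|\,|\phi'|\sqrt{r(1-r)}\,dr\le2\|\phi\|\sqrt{D(\phi)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{The shift and the main proposition}
We define the shift by
\begin{equation}\label{X-def}
\dot X=\sigma-2s\,\Psi(U^X),\qquad X(0)=0,\qquad\text{where}\quad \Psi=Y\big(1+(|Y|-1)_+|\cB|\big).
\end{equation}
This equation has a unique global $C^1$ solution. Indeed, $Y$ and $\cB$ involve no derivative of $U$. At $U(t,\cdot+X)$, each has the form
\[
\int_\bbr\Theta\big(U(t,x),z(x-X)\big)\,z'(x-X)\,dx ,
\]
where $\Theta(v,h,z)$ is a polynomial of degree at most two in $h$, with coefficients that are smooth in $(v,z)$. For $t\le T$, the pair $(v,z)$ stays in a compact subset of $(0,\infty)^2$. Since $U-\tilde U\in C([0,T];L^2)$ and $z',z''\in L^1\cap L^\infty$, both integrals are bounded and continuous on $[0,T]\times\bbr$, and uniformly Lipschitz in $X$. The same is then true of $\Psi$, and the Cauchy-Lipschitz theorem applies.

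The theorem rests on the following inequality, in which time plays no role.

\begin{proposition}\label{prop-main}
If $\delta_0$ is small enough, then every $U\in\cH$ with $|Y(U)|\le2$ satisfies
\begin{equation}\label{key}
\cB(U)\le\cG(U)+Y(U)^2 .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm-main} from Proposition \ref{prop-main}}
Note that $Y\Psi\ge Y^2$. We claim that $\cB-\cG\le Y\Psi$ on all of $\cH$. If $|Y|\le2$, this follows from \eqref{key}. If $|Y|>2$, then $Y\Psi\ge|\cB|$ and $\cG\ge0$. Hence \eqref{identity} and \eqref{X-def} give, for almost every $t$,
\[
\frac{d}{dt}\int_\bbr a\,\eta(U^X|\tilde U)\,dx\le-\frac{\eps z_-}{s}\,(Y\Psi)(U^X)\le0 .
\]
This proves \eqref{cont2}. Set $f=2s\eps^2(Y\Psi)(U^X)\ge0$. We integrate in time, and use $a\le1$ and $z_-=(1-\lambda)\eps/\lambda$, to find
\[
\|f\|_{L^1(0,\infty)}\le\frac{2s^2\eps}{z_-}E_0\le4s^2\lambda E_0 .
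\]
Finally $|\Psi|\le1+Y\Psi$, because $\Psi=Y$ when $|Y|\le1$, and $Y\Psi=|Y||\Psi|$ always. Thus $|\dot X-\sigma|\le2s+f/\eps^2$, which completes the proof of \eqref{shift}.\qed

\subsection{A nonlinear Poincar\'e inequality}
We now carry out the covariance argument of the introduction without the constraint $\|V\|=1$.

\begin{proposition}\label{prop-poin}
Let $V$ satisfy the assumptions of Lemma \ref{lem-var}, and let $Z=\min(|V|,L)$ with $L\ge1$. Write $D=D(V)$, $R=\|V\|$ and $\theta=|R-1|$. Then
\begin{equation}\label{poin}
\big\langle(Z-1)(V^2-1)\big\rangle\le\sqrt2\,D+3(1+\|Z\|)\,\theta\,(\sqrt D+\theta).
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side equals $I_1+I_2$, where
\[
I_1=\big\langle(Z-\av Z)(V^2-R^2)\big\rangle,\qquad I_2=(\av Z-1)(R^2-1).
\]
Since $|Z_y|\le|V_y|$, \eqref{var1} gives $\|Z-\av Z\|\le\sqrt{D/2}$. Also $\|Z-\av Z\|\le\|Z\|$. By \eqref{var2} and $R\le1+\theta$,
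\[
I_1\le2(1+\theta)\sqrt D\,\|Z-\av Z\|\le\sqrt2\,D+2\|Z\|\,\theta\sqrt D .
\]
To estimate $I_2$, let $m=\av{|V|}$. By \eqref{var1} we have $0\le R-m\le\big\||V|-m\big\|\le\sqrt{D/2}$. Since $L\ge1$, it follows that
\[
|\av Z-1|\le\big\||V|-1\big\|\le\big\||V|-m\big\|+(R-m)+\theta\le\sqrt{2D}+\theta .
\]
We also have $|\av Z-1|\le1+\|Z\|$ and $|R^2-1|\le2\theta+\theta^2$. Hence
\[
I_2\le2\theta(\sqrt{2D}+\theta)+(1+\|Z\|)\theta^2 .
\]
Adding the two estimates gives \eqref{poin}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}
Suppose that $|Y|\le2$ and that \eqref{key} fails. Then $\cB=b^2$ for some $b>0$. We use the notation of Proposition \ref{prop-poin}, with $L=1+1/\beta$. By \eqref{good},
\begin{equation}\label{contra}
|Y|\le b,\qquad \|V-K\|\le\sqrt2\,b,\qquad D\le b^2/\kappa .
\end{equation}

\noindent{\it Step 1: we show that $\theta\le Cb$.} By \eqref{YBG}, $2(Y+\cB)=\av{K^2-1+g(z)(V^2-1)}$. Since $\av{g(z)}=1$, this can be written as
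\[
2(R^2-1)=2Y+2b^2+\big(R^2-\|K\|^2\big)-\big\langle(g(z)-1)(V^2-R^2)\big\rangle .
\]
By \eqref{contra}, $\big|R^2-\|K\|^2\big|\le\sqrt2\,b\,(2R+\sqrt2\,b)$. By \eqref{g-mean}, \eqref{var2} and \eqref{contra}, the last term is at most $C\eps Rb/\sqrt\kappa$ in absolute value. This is at most $CRb$, because $\eps^2\le\rho\le C\kappa$. Therefore
\[
\theta(1+R)=|R^2-1|\le C\big(b(1+R)+b^2\big).
\]
Multiplying by $\theta/(1+R)$, which is at most $1$, we get $\theta^2\le C(b\theta+b^2)$. Hence $\theta\le Cb$.

\medskip
\noindent{\it Step 2: conclusion.} Since $\av M\le Y+\frac12\le\frac52$, the second inequality in \eqref{point} gives $\|Z\|\le C$. The first inequality in \eqref{point}, Proposition \ref{prop-poin} and Step 1 then give
\[
b^2=\av N\le\beta\big\langle(Z-1)(V^2-1)\big\rangle\le\beta\Big(\sqrt2\,D+Cb(\sqrt D+b)\Big).
\]
We insert $D\le b^2/\kappa$, divide by $b^2$ and use \eqref{ratio}:
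\[
1\le\sqrt2\,\frac\beta\kappa+C\Big(\frac{\beta}{\sqrt\kappa}+\beta\Big)\le\frac{2\sqrt2}{3}+C\sqrt{\delta_0}.
\]
As $2\sqrt2<3$ and $C$ depends only on $\gamma$ and $p_0$, this is impossible for small $\delta_0$. This proves Proposition \ref{prop-main}, and with it Theorems \ref{thm-main} and \ref{thm-general}.\qed

\end{document}
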